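# Virtual classes of dg-manifolds via a Grassmann bundle

Claude

*Autonomous unpublished manuscript*

## Introduction

**(0.1)** Let $X$ be a dg-manifold whose tangent dg-spaces have cohomology in degrees 0 and 1 only. Its underlying scheme $\pi_0(X)$ carries two virtual fundamental classes. One is the cycle class of Behrend and Fantechi [BF], obtained from a normal cone. The other, proposed by Kontsevich [K], is the alternating sum of the cohomology sheaves of $\mathcal O_X^\bullet$, an element of the Grothendieck group.

Ciocan-Fontanine and Kapranov proved that the second class lies in the expected level of the dimension filtration and has the first as its leading term ([CK], Theorem 3.3). They also proved Kontsevich's formula relating the two, and a Riemann–Roch theorem ([CK], Theorems 4.2.3, 4.4.1, 4.5.1). We give a short proof of these results.

**(0.2)** The difficulty is to connect the complex $\mathcal O_X^\bullet$, which is usually infinite, with the normal cone. In [CK] this is done with two successive filtrations, their spectral sequences, and Thomason's localization theorem in equivariant K-theory. A third spectral sequence gives boundedness of the cohomology. The later and more general treatments [LS], [MR], [Kh] instead deform the derived scheme itself, using derived algebraic geometry. Fantechi and Göttsche [FG] define the K-theoretic class by the cone, so this comparison does not arise in their work.

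All these tools are unnecessary when $\mathcal O_X^\bullet$ is the Koszul complex of a section of a vector bundle. Our observation is that the general case reduces to this one. Locally, a Koszul model is obtained by choosing a suitable subbundle of $\mathcal O_X^{-1}$. On a Grassmann bundle there is a tautological choice, and the points over $\pi_0(X)$ where it is suitable form an affine bundle. Pulling back to an affine bundle does not change the Grothendieck group. So the local argument that gives boundedness also gives the global comparison, and no derived deformation or equivariant theory is needed.

**(0.3)** The reduction just described is the contribution of this paper; we have not found it in the literature. The other ideas are known.

- The local Koszul description is standard, see [LS], §2.
- Passing to an affine bundle is in the spirit of Jouanolou's trick [J], which is used with obstruction theories in [M].
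- The case of a section uses MacPherson's graph construction ([F], Remark 5.1.1) and specialization as in Verdier [V].
- Formula (3.2.2) is Lemma 4.3.2 of [CK], and we prove it as in [FG], §3.
- The argument in (3.3) is the usual dévissage by truncations, as in [LS] and [Kh].

The results we quote concern ordinary schemes only, and are listed in (2.1) and (3.1). No result of [CK] is assumed. We do not discuss its applications to cobordism and torus actions.

**(0.4)** In §1 we construct the Koszul model. In §2 we compare the two virtual classes. In §3 we deduce the Riemann–Roch theorem.

## 1. A global Koszul model for a [0,1]-manifold

**(1.1) Notation.** Schemes are separated and of finite type over a field $k$ of characteristic 0. The total space of a vector bundle $V$ is written $\underline V$. An *affine bundle* means a torsor under a vector bundle. For a section $s$ of $V$, we write $\Lambda(s)$ for the Koszul dg-algebra, with $\Lambda^jV^*$ in degree $-j$.

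A *dg-manifold* $X$ consists of a smooth variety $Y=X^0$, say of dimension $n$, and a sheaf of commutative dg-algebras $\mathcal O_X^\bullet$ with $\mathcal O_X^0=\mathcal O_Y$. As a graded $\mathcal O_Y$-algebra, $\mathcal O_X^\bullet$ is locally free on generators of negative degree, finitely many in each degree. The ideal $J=d\mathcal O_X^{-1}$ defines the subscheme $Z=\pi_0(X)\subset Y$. The cohomology sheaves of any dg-module over $\mathcal O_X^\bullet$ are $\mathcal O_Z$-modules.

Let $\omega^\bullet=\Omega^{1,\bullet}_X\otimes_{\mathcal O_X^\bullet}\mathcal O_Z$, and let $\mathbf t^\bullet$ be the dual complex. Then $\omega^0=\Omega^1_Y|_Z$, while $\omega^{\le-1}$ is the complex of indecomposables of the ideal $\mathcal O_X^{<0}|_Z$, that is, its quotient by its square.

We assume throughout that $X$ is a *$[0,1]$-manifold*: the fibers of $\mathbf t^\bullet$ at closed points of $Z$ are exact outside degrees 0 and 1. Hence the fibers of $\omega^{\le-1}$ have cohomology in degree $-1$ only. Over a local ring, a bounded above complex of finite free modules is the sum of a contractible complex and a complex whose differential vanishes modulo the maximal ideal. It follows that

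$$K^*:=\operatorname{Coker}\{\omega^{-2}\to\omega^{-1}\}=\operatorname{Coker}\{\mathcal O_X^{-2}|_Z\to\mathcal O_X^{-1}|_Z\}$$

is locally free, and that $\mathbf t^\bullet$ is quasiisomorphic to $\{T_Y|_Z\to K\}$, where $K$ is the dual bundle. Treating the connected components of $Z$ separately, we may assume that $K$ has constant rank $e$. The virtual dimension of $X$ is $r=n-e$.

Since $d^2=0$, the differential induces a surjection $K^*\to J/J^2$. This embeds the normal cone $N=\operatorname{Spec}\bigoplus J^m/J^{m+1}$ into $\underline K$.

**(1.2) The Grassmann bundle.**

**(1.2.1) Proposition.** *There are a smooth morphism of varieties $g:Y'\to Y$, a vector bundle $V$ on $Y'$, and a section $s$ of $V$ with zero scheme $Z'=g^{-1}(Z)$, such that:*

*(a) The projection $p:Z'\to Z$ is an affine bundle.*

*(b) There is a quasiisomorphism $\Lambda(s)\to g^*\mathcal O_X^\bullet$ of dg-algebras over $\mathcal O_{Y'}$.*

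*(c) There is an isomorphism $V|_{Z'}\simeq p^*K$ identifying the normal cone of $Z'$ in $Y'$, embedded by means of $s$, with $Z'\times_ZN$.*

**Proof.** Let $g:G\to Y$ be the Grassmann bundle of rank $e$ subbundles of $\mathcal O_X^{-1}$, and let $U\subset g^*\mathcal O_X^{-1}$ be the tautological subbundle. The restriction $d:U\to\mathcal O_G$ is a section $s$ of $V=U^*$. The inclusion of $U$ extends to a morphism of dg-algebras

$$\varphi:\Lambda(s)\longrightarrow g^*\mathcal O_X^\bullet .$$

Let $Z'\subset G\times_YZ$ be the open subscheme on which $U\to g^*K^*$ is an isomorphism. It parametrizes the splittings of the surjection $\mathcal O_X^{-1}|_Z\to K^*$. So it is a torsor over $Z$ under $\mathcal Hom(K^*,L)$, where $L$ is the kernel of that surjection. This gives (a).

We claim that $\varphi$ is a quasiisomorphism at each closed point $z\in Z'$. Its cone is a bounded above complex of finite free $\mathcal O_{G,z}$-modules. By Nakayama's lemma it suffices to prove the claim after tensoring with $k(z)$.

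Both sides then become free graded commutative $k(z)$-algebras. Their parts of negative degree are dg-ideals, because $g(z)\in Z$. The powers of these ideals give filtrations that are finite in each degree. On the $m$th graded pieces, $\varphi$ induces the $m$th graded symmetric power of

$$U[1]\otimes k(z)\longrightarrow \omega^{\le-1}\otimes k(z).$$

This map is a quasiisomorphism: the only cohomology of the target is $K^*\otimes k(z)$, and $z\in Z'$. Symmetric powers preserve quasiisomorphisms over a field of characteristic 0, so the claim follows.

Now let $Y'$ be the complement in $G$ of two closed sets: $(G\times_YZ)\setminus Z'$, and the support of $\operatorname{Ker}\underline H^0(\varphi)=J\mathcal O_G/dU$. The second misses $Z'$ by the claim. On $Y'$, therefore, $dU=J\mathcal O_{Y'}$ is the ideal of $Z'$. Both dg-algebras are acyclic on $Y'\setminus Z'$, since $1$ is locally a coboundary there. This proves (b).

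Finally, $g$ is flat, so the normal cone of $Z'$ in $Y'$ is $Z'\times_ZN$. The composition $U|_{Z'}\simeq p^*K^*\to p^*(J/J^2)$ is induced by $d$, that is, by $s$. This proves (c). ∎

**(1.2.2) Corollary.** *We have $\underline H^j(\mathcal O_X^\bullet)=0$ for $j<-e$.*

**Proof.** By (b) and flatness of $g$, we have $p^*\underline H^j(\mathcal O_X^\bullet)=\underline H^j(\Lambda(s))$, and $p$ is faithfully flat. ∎

## 2. Comparison of the virtual classes

**(2.1) Facts on Grothendieck and Chow groups.** For a scheme $T$, let $A_m(T)$ be the Chow group of $m$-cycles and $K_\circ(T)$ the Grothendieck group of coherent sheaves. The sheaves with support of dimension $\le m$ generate a subgroup $F_mK_\circ(T)$. For a complex $C^\bullet$ with bounded coherent cohomology we put $[\underline H^\bullet(C^\bullet)]=\sum(-1)^j[\underline H^j(C^\bullet)]$. For a cycle $\alpha=\sum n_i[T_i]$ we put $\mathcal O_\alpha=\sum n_i[\mathcal O_{T_i}]$. We use the following facts.

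**(2.1.1)** For $T_0\subset T$ closed, the sequence $K_\circ(T_0)\to K_\circ(T)\to K_\circ(T\setminus T_0)\to0$ is exact. The same holds for $A_m$. See [Q], §7, Proposition 3.2, and [F], Proposition 1.8.

**(2.1.2)** Pullback to an affine bundle is bijective on $K_\circ$ ([Q], §7, Proposition 4.1). Pullback to a vector bundle is bijective on Chow groups, and its inverse is the Gysin map of the zero section ([F], Theorem 3.3 and Definition 3.3).

**(2.1.3)** The rule $\alpha\mapsto\mathcal O_\alpha$ induces a surjection $A_m(T)\to F_mK_\circ(T)/F_{m-1}K_\circ(T)$. If $\dim\operatorname{supp}\mathcal F\le m$, it sends the $m$-cycle of $\mathcal F$ to $[\mathcal F]$. The class map $\mathrm{cl}_m:F_mK_\circ(T)\to A_m(T)\otimes\mathbb Q$ kills $F_{m-1}$ and sends $\mathcal O_\alpha$ to $\alpha$. See [F], Examples 15.1.5 and 18.3.11.

**(2.2) The zero scheme of a section.** For a closed subscheme $Z$ with ideal $J$ in a smooth variety $Y$, the ordinary deformation to the normal cone is the variety

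$$W=\operatorname{Spec}\mathcal O_Y[t,\,t^{-1}J].$$

Its open part $t\ne0$ is $Y\times\mathbb G_m$, and its Cartier divisor $t=0$ is the normal cone $N$. In particular, $N$ has pure dimension $\dim Y$.

Suppose that $Z$ is the zero scheme of a section $s$ of a vector bundle $V$. Then $s/t$ embeds $W$ as a closed subscheme of $\underline V\times\mathbb A^1$. At $t=0$ this is the usual embedding $N\subset\underline V|_Z$. Let $q:\underline V|_Z\to Z$ be the projection.

**(2.2.1) Lemma.** *In $K_\circ(\underline V|_Z)$ we have $q^*[\underline H^\bullet(\Lambda(s))]=[\mathcal O_N]$.*

**Proof.** On $\underline V\times\mathbb A^1$, let $v$ be the tautological section of the pullback of $V$. Let $T$ be the zero scheme of $\sigma=s-tv$. It contains $W$, and its fiber at $t=0$ is $T_0=\underline V|_Z$.

Where $t\neq0$, the section $\sigma$ is regular and $T=W$ is the graph $v=s/t$. By (2.1.1), the elements $[\underline H^\bullet(\Lambda(\sigma))]$ and $[\mathcal O_W]$ of $K_\circ(T)$ therefore differ by a class coming from $T_0$.

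By the snake lemma, there is a homomorphism

$$\varepsilon:K_\circ(T)\to K_\circ(T_0),\qquad [\mathcal F]\mapsto[\operatorname{Coker}(t|\mathcal F)]-[\operatorname{Ker}(t|\mathcal F)].$$

It vanishes on sheaves killed by $t$. Hence

$$\varepsilon[\underline H^\bullet(\Lambda(\sigma))]=\varepsilon[\mathcal O_W]=[\mathcal O_N].$$

The long exact cohomology sequence of

$$0\to\Lambda(\sigma)\xrightarrow{\ t\ }\Lambda(\sigma)\to\Lambda(\sigma)|_{t=0}\to0$$

shows that the left side is $[\underline H^\bullet(\Lambda(\sigma)|_{t=0})]$. But $\Lambda(\sigma)|_{t=0}$ is the flat pullback of $\Lambda(s)$ to $\underline V$, so this class equals $q^*[\underline H^\bullet(\Lambda(s))]$. ∎

**(2.3) The general case.** We return to the $[0,1]$-manifold $X$, and now write $q:\underline K\to Z$ for the projection.

**(2.3.1) Definition** ([BF], [CK]). *The K-theoretic virtual class of $X$ is $[X]^{\rm vir}_K=[\underline H^\bullet(\mathcal O_X^\bullet)]\in K_\circ(Z)$. The homological virtual class $[X]^{\rm vir}\in A_r(Z)$ is the intersection of $[N]$ with the zero section of $\underline K$. Equivalently, $q^*[X]^{\rm vir}=[N]$.*

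The first sum is finite by Corollary 1.2.2.

**(2.3.2) Theorem.** *(a) In $K_\circ(\underline K)$ we have $q^*[X]^{\rm vir}_K=[\mathcal O_N]$.*

*(b) We have $[X]_K^{\rm vir}\in F_rK_\circ(Z)$ and $\mathrm{cl}_r([X]_K^{\rm vir})=[X]^{\rm vir}$. More precisely, if $\alpha$ is an $r$-cycle representing $[X]^{\rm vir}$, then*

$$[X]^{\rm vir}_K-\mathcal O_\alpha\in F_{r-1}K_\circ(Z).$$

**Proof.** (a) Take $Y',V,s$ as in Proposition 1.2.1, and consider the Cartesian square

$$\begin{array}{ccc}
\underline V|_{Z'}&\xrightarrow{\ p'\ }&\underline K\\
{\scriptstyle q'}\downarrow\ \ &&\ \ \downarrow{\scriptstyle q}\\
Z'&\xrightarrow{\ p\ }&Z.
\end{array}$$

That proposition and Lemma 2.2.1, applied on $Y'$, give

$$p'^*q^*[X]_K^{\rm vir}=q'^*[\underline H^\bullet(\Lambda(s))]=[\mathcal O_{Z'\times_ZN}]=p'^*[\mathcal O_N].$$

Since $p'$ is an affine bundle, $p'^*$ is injective.

(b) For every cycle $\beta$ on $Z$ we have $q^*\mathcal O_\beta=\mathcal O_{q^*\beta}$. As $q^*$ is surjective on Chow groups, (2.1.3) gives

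$$F_{m+e}K_\circ(\underline K)=q^*F_mK_\circ(Z)+F_{m+e-1}K_\circ(\underline K).$$

By induction, starting from $m+e<0$, we get $F_{m+e}K_\circ(\underline K)=q^*F_mK_\circ(Z)$ for all $m$.

The $n$-cycles $q^*\alpha$ and $[N]$ are rationally equivalent. By (a) and (2.1.3),

$$q^*\big([X]_K^{\rm vir}-\mathcal O_\alpha\big)=[\mathcal O_N]-\mathcal O_{q^*\alpha}\in F_{n-1}K_\circ(\underline K)=q^*F_{r-1}K_\circ(Z).$$

The assertion follows because $q^*$ is injective. ∎

Part (b) contains Theorem 3.3 of [CK].

## 3. The Riemann–Roch theorem

**(3.1) Facts on the Riemann–Roch map.** Let $\tau_T:K_\circ(T)\to A_\bullet(T)\otimes\mathbb Q$ be the map of Baum, Fulton and MacPherson. For schemes that embed in smooth ones, it has the following properties ([F], Theorem 18.3).

**(3.1.1)** It commutes with proper direct images, and $\tau_T([V]\cdot\xi)=\operatorname{ch}(V)\cdot\tau_T(\xi)$ for every vector bundle $V$.

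**(3.1.2)** For a local complete intersection morphism $f:T'\to T$ with virtual tangent bundle $T_f$, we have $\tau_{T'}(f^*\xi)=\operatorname{Td}(T_f)\cdot f^*\tau_T(\xi)$. For $M$ smooth, $\tau_M[\mathcal O_M]=\operatorname{Td}(T_M)\cdot[M]$.

Below we omit pullbacks of bundles from the notation.

**(3.2) Kontsevich's formula.** By (1.1), we have $\operatorname{Td}(\mathbf t^\bullet)=\operatorname{Td}(T_Y)\operatorname{Td}(K)^{-1}$.

**(3.2.1) Theorem.** $\ \tau_Z([X]_K^{\rm vir})=\operatorname{Td}(\mathbf t^\bullet)\cdot[X]^{\rm vir}$.

**Proof.** Let $W$ be the deformation space (2.2) of $Z\subset Y$. It embeds in a smooth variety, since $Z$ is the zero scheme of a section of $(\mathcal O_X^{-1})^*$. Let $j:N\to W$ be the inclusion.

By (3.1.2), the class $\tau_W[\mathcal O_W]-\operatorname{Td}(T_Y)\cdot[W]$ vanishes on $W\setminus N=Y\times\mathbb G_m$. By (2.1.1) it lies in the image of $j_*$. The divisor $N$ has trivial normal bundle, so $j^*j_*=0$ by the self-intersection formula ([F], Proposition 2.6(c)). Applying $j^*$ and (3.1.2), we obtain

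$$\tau_N[\mathcal O_N]=\operatorname{Td}(T_Y)\cdot[N].\tag{3.2.2}$$

Push this forward to $\underline K$. Theorem 2.3.2(a), together with (3.1.2) for $q$, gives

$$\operatorname{Td}(K)\cdot q^*\tau_Z([X]_K^{\rm vir})=\tau_{\underline K}[\mathcal O_N]=\operatorname{Td}(T_Y)\cdot q^*[X]^{\rm vir}.$$

It remains to divide by $\operatorname{Td}(K)$ and use the injectivity of $q^*$. ∎

**(3.3) Coefficients in a dg-bundle.** Let $E^\bullet$ be a finitely generated dg-vector bundle on $X$, that is, a dg-module which, as a graded $\mathcal O_X^\bullet$-module, is locally free on finitely many generators. Then $\overline E^\bullet=E^\bullet\otimes_{\mathcal O_X^\bullet}\mathcal O_Z$ is a finite complex of vector bundles on $Z$.

**(3.3.1) Theorem.** *The cohomology of $E^\bullet$ is bounded, and*

$$[\underline H^\bullet(E^\bullet)]=[\overline E^\bullet]\cdot[X]^{\rm vir}_K,\qquad
\tau_Z[\underline H^\bullet(E^\bullet)]=\operatorname{ch}(\overline E^\bullet)\cdot\operatorname{Td}(\mathbf t^\bullet)\cdot[X]^{\rm vir}.$$

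*If $Z$ is proper, then*

$$\chi\big(Z,\underline H^\bullet(E^\bullet)\big)=\int_{[X]^{\rm vir}}\operatorname{ch}(\overline E^\bullet)\cdot\operatorname{Td}(\mathbf t^\bullet).$$

**Proof.** Locally, the generators of $E^\bullet$ of degree $\ge j$ span a dg-submodule. These submodules form a finite filtration whose quotients are sums of shifts of $\mathcal O_X^\bullet$. Therefore the exact functor $E^\bullet\otimes_{\mathcal O_X^\bullet}-$ preserves quasiisomorphisms.

The canonical truncations of $\mathcal O_X^\bullet$ in degrees $\le j$, for $-e-1\le j\le0$, form a finite chain of dg-ideals. The smallest is acyclic by Corollary 1.2.2. The successive quotients map quasiisomorphically onto the dg-modules $\underline H^j(\mathcal O_X^\bullet)[-j]$, on which $\mathcal O_X^\bullet$ acts through $\mathcal O_Z$.

Tensoring this chain with $E^\bullet$ gives a finite filtration of $E^\bullet$. Its first term is acyclic, and its successive quotients are quasiisomorphic to $\overline E^\bullet\otimes_{\mathcal O_Z}\underline H^j(\mathcal O_X^\bullet)[-j]$. The long exact cohomology sequences now give boundedness and the first equality. The other two follow from Theorem 3.2.1 and (3.1.1). ∎
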